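\documentclass[12pt,leqno]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R} \def\EE{\mathbb E} \def\PP{\mathbb P}
\def\HH{\mathbf H} \def\dd{\mathrm d} \def\vv{\varepsilon}
\def\E{\mathscr E} \def\D{\mathscr D} \def\FC{\mathscr F C_b^1}
\def\<{\langle} \def\>{\rangle}

\title{{\bf Stochastic Heat Equations in a Riemannian Manifold without Integration by Parts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of R\"ockner, Wu, Zhu and Zhu which provides martingale solutions to the stochastic heat equation in a complete and stochastically complete Riemannian manifold, through a quasi-regular Dirichlet form on path space. The proof involves no integration by parts, parallel transport or curvature. It extends to loop spaces and free path spaces with no further assumption on the manifold.
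\end{abstract}

\section{Introduction}\label{sect1}

The random motion of a string in a Riemannian manifold $M$ was studied by Funaki \cite{Fun92} for smooth noise and by Hairer \cite{Hai16} for white noise, see also \cite{BGHZ22}. Formally it is the Langevin dynamics of the energy $\frac12\int|\partial_su|^2\dd s$, which in local coordinates reads
\begin{equation}\label{she}
\partial_tu^\alpha=\partial_s^2u^\alpha+\Gamma^\alpha_{\beta\gamma}(u)\,\partial_su^\beta\partial_su^\gamma+\sigma_i^\alpha(u)\dot W_i .
\end{equation}
Here $\Gamma$ denotes the Christoffel symbols, $\sum_i\sigma_i\otimes\sigma_i$ is the inverse metric, and the $\dot W_i$ are independent space-time white noises. In view of \cite{AD99}, the natural candidates for a reversible measure are the Wiener measure and the Brownian bridge measure.

Dirichlet forms first produced diffusions with these reversible measures in \cite{DR92, ALR93}, where the Malliavin gradient is used; see \cite{CW14} for non-compact $M$. R\"ockner, Wu, Zhu and Zhu \cite{RWZZ17} used the $L^2$-gradient instead. Their main theorem says that the resulting form, the $L^2$\textbf{-Dirichlet form}, is closable and has a quasi-regular closure whenever $M$ is complete and stochastically complete. The associated diffusion is their martingale solution of \eqref{she}.

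The argument sketched in \cite{RWZZ17} is carried out in \cite{RWZZ20} for compact $M$, and in \cite{CWZZ21} for general $M$ and paths on the half-line. Closability is deduced there from Driver's integration by parts formula \cite{Dri92}. For non-compact $M$ this formula has to be localized by adapted cut-off processes whose derivatives satisfy moment bounds \cite{CLW23}. Two approximations then lead from functions of finitely many times to integral functionals, and from $C^1$ to Lipschitz integrands. Quasi-regularity is obtained from Ces\`aro means and quasi-uniform convergence, following \cite{RS92, MR92}. On loop space the integration by parts formula also contains the Hessian of the logarithm of the heat kernel.

In this note we show that one inequality can take the place of the integration by parts formula. We realize Brownian motion inside a ball as $\xi_s(o)$, where $\xi$ is a stochastic flow with compactly supported coefficients, and we move the starting point:
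$$\gamma^\vv_s=\xi_s\big(\exp_o(\vv h_s)\big).$$
Girsanov's theorem bounds the law of $\gamma^\vv$ in terms of the Wiener measure, and this bound already implies closability. Unlike an identity, the bound can be restricted to any event, so localization amounts to inserting an indicator function. Lipschitz integrands are covered directly. For quasi-regularity we write down a nest of compact sets.

The variation $\gamma^\vv$ and its combination with Girsanov's theorem are due to Elworthy and Li \cite[Section 3]{EL96}, who differentiate the density to prove integration by parts formulae on compact manifolds. Testing a gradient along random curves with controlled marginals is the idea of the test plans of \cite{AGS14}. Distance functions are used for quasi-regularity as in \cite{RS92, RWZZ20}, and our nest imitates Ulam's proof that a probability measure on a Polish space is tight. What we add is the observation that the density need not be differentiated, and that the difficulties caused by non-compactness and by a pinned endpoint then disappear.

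Section 2 proves Theorems 2.1--2.3 of \cite{RWZZ17}, which are Theorems \ref{T1}, \ref{T2} and \ref{T3} below. Section 3 treats loops and free paths. The functional inequalities of \cite[Section 3]{RWZZ17} are not considered here.

\section{The Diffusion on Path Space}\label{sect2}

Let $M$ be a connected, complete and stochastically complete Riemannian manifold with distance $\rho$, and fix $o\in M$. Let $\mu_o$ be the law of Brownian motion, with generator $\frac12\Delta$, on $W_o(M)=\{\gamma\in C([0,1];M):\gamma_0=o\}$. The distance
$$\tilde d(\gamma,\eta)=\int_0^1\rho(\gamma_s,\eta_s)\,\dd s$$
makes $L^1([0,1];M)$ complete and separable. The state space $E$ is the closure of $W_o(M)$ in this space. The inclusion $W_o(M)\subset E$ is a continuous injection of Polish spaces, so $L^2(E;\mu_o)=L^2(W_o(M);\mu_o)$.

The algebra $\FC$ of cylinder functions on $E$ consists of the functions
$$F=f(\ell_1,\dots,\ell_m),\qquad \ell_j(\gamma)=\int_0^1g_j(s,\gamma_s)\,\dd s,$$
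where $f\in C_b^1(\R^m)$, each $g_j$ is Borel, $g_j(\cdot,o)$ is integrable, and $g_j(s,\cdot)$ is Lipschitz uniformly in $s$. Call a path $\gamma$ \emph{regular} for $F$ if, for a.e.\ $s$, every $g_j(s,\cdot)$ is differentiable at $\gamma_s$. Since $\gamma_s$ has a density for $0<s<1$, the theorems of Rademacher and Fubini show that $\mu_o$-a.e.\ path is regular. With $\nabla g_j=0$ at points of non-differentiability, put
$$\nabla F(\gamma)_s=\sum_{j=1}^m\partial_jf\big(\ell_1(\gamma),\dots,\ell_m(\gamma)\big)\,\nabla g_j(s,\gamma_s)\in T_{\gamma_s}M .$$
For vector fields $a,b$ along a path write $\<a,b\>_\HH=\int_0^1\<a_s,b_s\>\dd s$. Let $\mathscr H$ be the Hilbert space of Borel fields $\Phi(\gamma)_s\in T_{\gamma_s}M$ with $\|\Phi\|^2:=\int|\Phi|_\HH^2\,\dd\mu_o<\infty$. Define
$$\E(F,G)=\frac12\int_E\<\nabla F,\nabla G\>_\HH\,\dd\mu_o,\qquad F,G\in\FC,$$
and $\E_1=\E+\<\cdot,\cdot\>_{L^2(\mu_o)}$. The gradient in \cite{RWZZ17} is $DF(s)=U_s^{-1}(\nabla F)_s$, with $U$ the horizontal lift. Each $U_s$ is an isometry, so the form is the same, as noted in \cite{RWZZ20}.

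\begin{thm}\label{T1}
The form $(\E,\FC)$ is closable in $L^2(E;\mu_o)$, and its closure $(\E,\D(\E))$ is a quasi-regular Dirichlet form.
\end{thm}

The proof uses two lemmas. By a \emph{variation} we mean a measurable family of continuous paths $\gamma^\vv(\omega)$, with $\vv$ in an interval $[0,\delta]$ and $\omega$ in a finite measure space $(A,\PP)$, which has the following properties. Each curve $\vv\mapsto\gamma_s^\vv(\omega)$ is $C^1$, with velocity $v_s^\vv=\partial_\vv\gamma_s^\vv$, and there is a constant $C$ such that
\begin{equation}\label{var}
|v_s^\vv|\le C,\qquad \int_AG(\gamma^\vv)\,\dd\PP\le C\|G\|_{L^2(\mu_o)}
\end{equation}
for all $s$, all $\vv$ and all Borel $G\ge0$.

\begin{lem}\label{L1}
Suppose that $F_n\in\FC$, $F_n\to0$ in $L^2(\mu_o)$ and $\nabla F_n\to\Phi$ in $\mathscr H$. Then $\<\Phi(\gamma^0),v^0\>_\HH=0$ holds $\PP$-a.e.\ for every variation.
\end{lem}

\begin{proof}
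For $F\in\FC$ the function $\vv\mapsto F(\gamma^\vv)$ is Lipschitz. By dominated convergence it has derivative $\<\nabla F(\gamma^\vv),v^\vv\>_\HH$ whenever $\gamma^\vv$ is regular for $F$. By \eqref{var}, this is the case $\PP$-a.e.\ for each fixed $\vv$, including $\vv=0$. Fubini's theorem and \eqref{var} give
$$\int_A\frac{|F(\gamma^\vv)-F(\gamma^0)|}{\vv}\,\dd\PP\le\frac C\vv\int_0^\vv\!\!\int_A|\nabla F(\gamma^r)|_\HH\,\dd\PP\,\dd r\le C^2\|\nabla F\| .$$
Take $F=F_n-F_k$ and let $k\to\infty$. By \eqref{var}, $F_k(\gamma^\vv)$ and $F_k(\gamma^0)$ tend to $0$ in $L^1(\PP)$. Then let $\vv\downarrow0$ and use Fatou's lemma to get
$$\int_A|\<\nabla F_n(\gamma^0),v^0\>_\HH|\,\dd\PP\le C^2\|\nabla F_n-\Phi\| .$$
With \eqref{var} once more, $\int_A|\<\Phi(\gamma^0),v^0\>_\HH|\,\dd\PP\le2C^2\|\nabla F_n-\Phi\|\to0$.
\end{proof}

We now construct variations. Let $O$ be an open ball centred at $o$, and let $W_O$ be the set of paths in $W_o(M)$ that stay in $O$. Choose finitely many $\chi_\alpha\in C_c^\infty(M)$ with $\sum_\alpha\chi_\alpha^2=1$ on $O$, each supported in the domain of a local orthonormal frame $(e_{\alpha j})_j$. List the fields $\chi_\alpha e_{\alpha j}$ as $V_1,\dots,V_q$. Then
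\begin{equation}\label{frame}
\sum_{i=1}^q\<v,V_i\>V_i=v,\qquad v\in T_zM,\ z\in O .
\end{equation}
The second order terms in $V_0:=\frac12\big(\sum_\alpha\chi_\alpha^2\Delta-\sum_{i=1}^qV_i^2\big)$ cancel, so $V_0$ is also a compactly supported vector field. For a Brownian motion $B$ in $\R^q$, defined under a probability $\PP$, consider
\begin{equation}\label{sde}
\dd x_s=\sum_{i=1}^qV_i(x_s)\circ\dd B_s^i+V_0(x_s)\,\dd s .
\end{equation}
Its generator is $\frac12\Delta$ on $O$. Hence the law of the solution started at $o$ agrees with $\mu_o$ on $W_O$.

We use two textbook facts about equations with smooth, compactly supported coefficients, see \cite[Chapter 4 and Section 3.3]{Kun90}.
\begin{itemize}
\item The solutions $\xi_s(z)$ with $\xi_0(z)=z$ have a version in which every $\xi_s$ is a diffeomorphism of $M$, and $\xi_s(z)$ and its differential $T_z\xi_s$ are continuous in $(s,z)$.
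\item (It\^o--Wentzell formula.) For a deterministic $C^1$ curve $c$ in $M$, the process $\xi_s(c_s)$ solves \eqref{sde} with the additional drift $T\xi_s(\partial_sc_s)\,\dd s$.
\end{itemize}
From now on $x_s=\xi_s(o)$.

\begin{lem}\label{L2}
Let $h\in C_c^1((0,1);T_oM)$ and $\gamma_s^\vv=\xi_s(\exp_o(\vv h_s))$. There are events $A_k\uparrow\{x\in W_O\}$ such that $(\gamma^\vv)_{0\le\vv\le1/k}$ is a variation on $(A_k,\PP)$.
\end{lem}

\begin{proof}
Put $b_s^\vv=T\xi_s(\partial_s\exp_o(\vv h_s))$ and
$$A_k=\big\{\gamma_s^\vv\in O,\ |b_s^\vv|<1,\ |v_s^\vv|\le k\ \text{ for all }s\in[0,1],\ \vv\in[0,1/k]\big\}.$$
All three quantities are continuous in $(\vv,s)$, while $\gamma^0=x$ and $b^0=0$. So $A_k\uparrow\{x\in W_O\}$, and it remains to prove the second bound in \eqref{var}.

Fix $\vv\le1/k$ and define
$$\tau=\inf\{s:\gamma_s^\vv\notin O\text{ or }|b_s^\vv|\ge1\}\wedge1,\qquad\theta_s^i=1_{\{s<\tau\}}\<b_s^\vv,V_i(\gamma_s^\vv)\> .$$
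By \eqref{frame} we have $|\theta|\le1$, and $b_s^\vv=\sum_i\theta_s^iV_i(\gamma_s^\vv)$ for $s<\tau$. By the It\^o--Wentzell formula, $\gamma^\vv$ therefore solves \eqref{sde} up to time $\tau$ with $\tilde B=B+\int_0^\cdot\theta_s\dd s$ in place of $B$. By Girsanov's theorem, $\tilde B$ is a Brownian motion under $Z\PP$, where
$$Z=\exp\Big(-\int_0^1\<\theta_s,\dd B_s\>-\frac12\int_0^1|\theta_s|^2\dd s\Big),$$
and $|\theta|\le1$ gives $\EE Z^{-1}\le e$. On $A_k$ we have $\tau=1$. So, by pathwise uniqueness, $\gamma^\vv$ coincides on $A_k$ with the solution driven by $\tilde B$ and started at $o$, and it lies in $W_O$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{key}
\big(\EE[1_{A_k}G(\gamma^\vv)]\big)^2\le\EE[Z^{-1}]\;\EE[Z1_{A_k}G(\gamma^\vv)^2]\le e\int_{W_O}G^2\,\dd\mu_o
\end{equation}
for every Borel $G\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
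\textbf{(a) Closability.} Let $F_n$ and $\Phi$ be as in Lemma \ref{L1}. We must show that $\Phi=0$. The variation of Lemma \ref{L2} has $v_s^0=T_o\xi_s(h_s)$, so the two lemmas give
$$\int_0^1\big\<(T_o\xi_s)^*\Phi(x)_s,h_s\big\>\,\dd s=0\qquad\text{a.s.\ on }\{x\in W_O\}.$$
Let $h$ run through a countable set which is dense in $L^2([0,1];T_oM)$. Since $T_o\xi_s$ is continuous in $s$ and invertible, $\Phi(x)=0$ a.s.\ on $\{x\in W_O\}$. Thus $\Phi=0$ $\mu_o$-a.e.\ on $W_O$. Every continuous path stays in some ball, so $\Phi=0$. The case of a constant sequence shows also that $\nabla F$ depends only on the $\mu_o$-class of $F$. We write $\nabla$ for the closure as well.

\textbf{(b) Dirichlet property.} Let $(\eta^j)\subset W_o(M)$ be dense in $E$, and put $d_j=\tilde d(\cdot,\eta^j)$. This is the functional $\ell_j$ with integrand $g_j(s,z)=\rho(z,\eta_s^j)$, and $|\nabla g_j|\le1$. The functions $\arctan d_j\in\FC$ separate the points of $E$ and generate its Borel $\sigma$-field. By the monotone class theorem, $\FC$ is dense in $L^2(\mu_o)$. The rules
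\begin{equation}\label{rules}
\nabla\varphi(u)=\varphi'(u)\nabla u,\qquad\nabla(Fu)=F\nabla u+u\nabla F,
\end{equation}
for $\varphi\in C_b^1(\R)$ and $F\in\FC$, pass from $u\in\FC$ to $u\in\D(\E)$ by closedness. The first one shows that $\E$ is Markovian.

\textbf{(c) Quasi-regularity.} Cylinder functions are continuous on $E$ and dense in $\D(\E)$, and countably many of them separate points. By \cite[Definition IV.3.1]{MR92}, it remains to find increasing compact sets $K_l$ such that the elements of $\D(\E)$ which vanish a.e.\ outside some $K_l$ are dense in $\D(\E)$.

The functions $r_m=\min_{j\le m}d_j$ decrease to $0$ on $E$. For each $n\ge1$ choose $m=m(n)$ with $(1+n^2)\,\mu_o(r_m>1/n)\le4^{-n}$, and set
$$K_l=\bigcap_{n\ge l}\{r_{m(n)}\le4/n\}.$$
These sets are closed and totally bounded, hence compact.

Let $f_n$ be the convolution of $y\mapsto(n\min_jy_j-2)^+\wedge1$ with a smooth probability density supported in $[-1/n,1/n]^m$. Then $0\le f_n\le1$, and $\sum_j|\partial_jf_n|\le n$ because $f_n$ is $n$-Lipschitz for the maximum norm. The cylinder function $u_n=f_n(d_1,\dots,d_m)$ thus satisfies $|\nabla u_n|_\HH\le n$. It equals $1$ on $\{r_m\ge4/n\}$, and it vanishes together with its gradient on $\{r_m\le1/n\}$. Hence $\E_1(u_n,u_n)\le4^{-n}$.

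It follows that $w_l=\sum_{n\ge l}u_n$ tends to $0$ in $\D(\E)$, and $w_l\ge1$ outside $K_l$. Take $\psi\in C_b^1(\R)$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$. For $F\in\FC$, the function $F\psi(w_l)$ vanishes outside $K_l$, and it converges to $F$ in $\D(\E)$ by \eqref{rules}.
\end{proof}

As in \cite{RWZZ17}, the process and its martingale property now come from the general theory. Let $T_t$ and $L$ be the semigroup and the generator of $(\E,\D(\E))$.

\begin{thm}\label{T2}
There is a conservative diffusion $((X_t)_{t\ge0},(\mathbf P^z)_{z\in E})$ on $E$ which is properly associated with $(\E,\D(\E))$: for bounded Borel $u$ and $t>0$, the function $z\mapsto\mathbf E^z[u(X_t)]$ is a quasi-continuous version of $T_tu$.
\end{thm}

\begin{proof}
For $u\in\D(\E)$ the functions $n^{-1}\arctan(nu)$ tend to $0$, and by \eqref{rules} their gradients tend to $1_{\{u=0\}}\nabla u$. So $\nabla u=0$ a.e.\ on $\{u=0\}$. Therefore $\E(u,v)=0$ whenever $uv=0$, and $\E$ is local. A local quasi-regular Dirichlet form is properly associated with a strong Markov process whose paths are continuous up to the lifetime \cite[Theorems IV.3.5 and V.1.11]{MR92}. Since $\E(1,1)=0$, we have $T_t1=1$, so the lifetime is a.s.\ infinite for quasi-every starting point. We enclose the other starting points in a properly exceptional set and turn the points of this set into traps.
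\end{proof}

Recall that a Borel set $S$ is \emph{properly exceptional} if $\mu_o(S)=0$ and the process started outside $S$ a.s.\ never enters $S$. The next statement is understood, as usual, in the sense of Fukushima's decomposition. Thus $u$ stands for a quasi-continuous version, on which $S$ may depend, and zero quadratic variation means that $\sum_{k<n}(N_{(k+1)t/n}-N_{kt/n})^2\to0$ in $L^1(\mathbf P^{\mu_o})$ for every $t$.

\begin{thm}\label{T3}
For $u\in\D(\E)$ there is a properly exceptional set $S$ such that, for all $z\in E\setminus S$,
$$u(X_t)-u(X_0)=M_t^u+N_t^u,\qquad t\ge0,\quad\mathbf P^z\text{-a.s.}$$
Here $M^u$ is a continuous martingale with $\<M^u\>_t=\int_0^t|\nabla u(X_r)|_\HH^2\,\dd r$, and $N^u$ has zero quadratic variation. If $u\in D(L)$, then $N_t^u=\int_0^tLu(X_r)\,\dd r$.
\end{thm}

\begin{proof}
We use Fukushima's decomposition \cite[Section 5.2]{FOT94}, which holds for quasi-regular forms by \cite[Chapter VI]{MR92}. It provides $S$, a martingale additive functional $M^u$, and a continuous additive functional $N^u$ with $\mathbf E^{\mu_o}[(N_t^u)^2]=o(t)$ as $t\downarrow0$, which has the stated form when $u\in D(L)$. Moreover, the Revuz measure $\lambda_u$ of $\<M^u\>$ is quadratic in $u$, has mass at most $2\E(u,u)$, and satisfies
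$$\int F\,\dd\lambda_u=2\E(uF,u)-\E(u^2,F)$$
for bounded quasi-continuous $u,F\in\D(\E)$.

For $u,F\in\FC$ the right side is $\int F|\nabla u|_\HH^2\,\dd\mu_o$ by \eqref{rules}. Hence $\lambda_u=|\nabla u|_\HH^2\,\mu_o$ for $u\in\FC$, and by the bound on the mass this extends to all $u\in\D(\E)$. The Revuz correspondence then identifies $\<M^u\>$. The martingale is continuous because $u(X)$ and $N^u$ are. Finally, by stationarity the quadratic sums of $N^u$ have mean $n\,\mathbf E^{\mu_o}[(N^u_{t/n})^2]$, which tends to $0$.
\end{proof}

\begin{Remark}
For $u(\gamma)=\int_0^1g(s,\gamma_s)\dd s$ with $g$ bounded, Theorem \ref{T3} gives
$$\<M^u\>_t=\int_0^t\!\!\int_0^1|\nabla g(s,X_r(s))|^2\,\dd s\,\dd r,$$
which is the bracket produced by the noise in \eqref{she}. The term martingale solution is used here as in \cite{RWZZ17}. We make no claim that $X$ coincides with the solutions of \cite{Hai16, BGHZ22}.
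\end{Remark}

\section{Loop Spaces and Free Path Spaces}\label{sect3}

In this section we change the boundary conditions. Let $p_t$ be the heat kernel of $\frac12\Delta$, and let $\mu_{z,y}$ be the law of the Brownian bridge from $z$ to $y$ in time $1$. For a Borel probability measure $\nu$ on $M\times M$ put
$$\mu=\int\mu_{z,y}\,\nu(\dd z,\dd y).$$
This includes based loops, and also free paths and free loops with any initial distribution. Let $E$ be the $\tilde d$-closure of a set of continuous paths which carries $\mu$, and define $\mathscr H$ and $\E$ with $\mu$ in place of $\mu_o$.

Such an extension is stated in \cite[Remark 2.4]{RWZZ17} under unspecified conditions. It is proved for compact $M$ in \cite{RWZZ20}, see also the remarks on loops in \cite{CWZZ21}. Estimates of $\nabla\log p_t$ and $\nabla^2\log p_t$, designed for integration by parts on the loop space of a general $M$, are the subject of \cite{CLW23}. We do not need them.

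\begin{thm}\label{T4}
Theorems \ref{T1}, \ref{T2} and \ref{T3} hold with $\mu$ in place of $\mu_o$.
\end{thm}

\begin{proof}
Under $\mu$ the point $\gamma_s$ has a density for $0<s<1$. No other property of $\mu_o$ was used in Section 2, except in Lemma \ref{L2} and in part (a). So it suffices to show that $F_n\to0$ in $L^2(\mu)$ and $\nabla F_n\to\Phi$ in $\mathscr H$ imply $\Phi=0$.

First let $\mu=\mu_{o,y}$. Fix $0<t<1$ and a ball $O$ centred at $o$. In this proof $\mu_o$, $W_O$, $x$ and Lemma \ref{L2} are taken on the time interval $[0,t]$. Let $Q(z,\cdot)$ be $p_{1-t}(z,y)/p_1(o,y)$ times the law of the bridge from $z$ to $y$ on $[t,1]$. Its mass is at most some $\kappa<\infty$ for $z\in O$. Write $\oplus$ for concatenation. For Borel $G\ge0$, the Markov property of the bridge reads
\begin{equation}\label{markov}
\int G\,\dd\mu=\int\bar G\,\dd\mu_o,\qquad\bar G(\gamma):=\int G(\gamma\oplus\eta)\,Q(\gamma_t,\dd\eta).
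\end{equation}
Consider the finite measure $\hat\PP(\dd\omega,\dd\eta)=1_{\{x\in W_O\}}\PP(\dd\omega)Q(x_t,\dd\eta)$. Its image under $x\oplus\eta$ is the restriction of $\mu$ to $\{\gamma:\gamma([0,t])\subset O\}$.

Take $h\in C_c^1((0,t);T_oM)$, and let $\gamma^\vv$ and $A_k$ be as in Lemma \ref{L2}. Since $h_t=0$, we have $\gamma_t^\vv=x_t$ for all $\vv$, so the same tail $\eta$ can be attached to every $\gamma^\vv$. By \eqref{key}, the Cauchy--Schwarz inequality and \eqref{markov},
$$\Big(\int1_{A_k}G(\gamma^\vv\oplus\eta)\,\dd\hat\PP\Big)^2=\big(\EE[1_{A_k}\bar G(\gamma^\vv)]\big)^2\le e\int_{W_O}(\bar G)^2\,\dd\mu_o\le e\kappa\int G^2\,\dd\mu .$$
Thus $\gamma^\vv\oplus\eta$, restricted to $\omega\in A_k$, is a variation for $\mu$. Its velocity at $\vv=0$ is $T_o\xi_s(h_s)$ for $s\le t$ and $0$ for $s>t$. As in part (a), Lemma \ref{L1} gives $\Phi(\gamma)_s=0$ for a.e.\ $s\le t$ and $\mu$-a.e.\ $\gamma$ with $\gamma([0,t])\subset O$. Letting $O\uparrow M$ and $t\uparrow1$, we obtain $\Phi=0$.

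For general $\nu$, pass to a subsequence with
$$\sum_n\int\big(F_n^2+|\nabla F_n-\Phi|_\HH^2\big)\,\dd\mu<\infty .$$
For $\nu$-a.e.\ $(z,y)$ the same sum is finite with $\mu_{z,y}$ in place of $\mu$. The first case, with $o=z$, gives $\Phi=0$ $\mu_{z,y}$-a.e. Hence $\Phi=0$ $\mu$-a.e.
\end{proof}

\end{document}
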